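\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}

\title[Uniqueness of $C_{2,4}\times\bR$ by symmetry improvement]{Uniqueness of the Cylindrical Tangent Cone $C_{2,4}\times\bR$ by Symmetry Improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Firester--Tsiamis--Wang that a multiplicity one tangent cone $C(\bS^2\times\bS^4)\times\bR$ of an area-minimizing hypersurface in $\bR^9$ is unique. The proof tracks the rotational symmetry of the hypersurface and makes no use of the Hardt--Simon foliation.
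\end{abstract}

\maketitle

\section{Introduction}

Rescalings of an area-minimizing hypersurface about a point converge along subsequences to minimizing cones, and one would like to know that all subsequences give the same cone. If some limit has multiplicity one and a smooth link, this holds by work of Allard--Almgren \cite{AA} under an integrability assumption, and of Simon \cite{Simon83} in general. Cylinders $C\times\bR$ have singular links, so these theorems do not apply to them.

For the quadratic cones $C_{p,q}=C(\bS^p\times\bS^q)$, Simon \cite{Simon94} proved the uniqueness of $C_{p,q}\times\bR$ when $p+q\geq7$. When $p+q=6$, the cylinder has a non-integrable Jacobi field of degree one. Sz\'ekelyhidi \cite{Sz} overcame this for $C_{3,3}$, and Firester--Tsiamis--Wang \cite{FTW} extended his method to obtain the theorem that we reprove here.

\begin{theorem}\label{thm}
Suppose that $M$ is an area-minimizing hypersurface near $0\in\bR^9$ and that one of its tangent cones at $0$ is $C_{2,4}\times\bR$, with multiplicity one. Then $M$ has no other tangent cone at $0$.
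\end{theorem}

The proofs in \cite{Sz,FTW} build comparison surfaces by gluing in leaves of the Hardt--Simon foliation \cite{HS}. Lihn \cite{Lihn} and Huang--Zhao \cite{HZ} recently replaced the gluing by an integration by parts, and treated stationary varifolds and cylinders $C\times\bR^k$; the cone $C_{2,4}$ is covered in \cite{HZ} and discussed in \cite[Remark 1.3]{Lihn}. All four arguments use a non-concentration estimate based on the foliation, and they derive a \L{}ojasiewicz-type inequality from the second term in the expansion of its leaves. For $C_{2,4}$ they need the inequality $b_++b_-\neq0$ between the coefficients of the two leaves, which is proved in \cite{FTW} by explicit piecewise barriers for an ODE.

We use none of these ingredients. The non-integrable Jacobi field is invariant under $G=SO(5)\times SO(3)$, so it is invisible if we measure only the failure of $M$ to be $G$-invariant. That failure is recorded by the normal components of rotation fields, which solve the Jacobi equation on $M$ exactly. The main new estimate, Lemma~\ref{lem:hardy}, shows by a direct comparison of areas that they cannot concentrate near the singular axis. It follows that they decay geometrically as long as $M$ stays near the cylinder. If uniqueness failed, we would thus find a second, $G$-invariant tangent cone. Such a cone has a smooth link, which contradicts \cite{Simon83}. This classical theorem and the basic theory of perimeter minimizers are the only results from minimal surface theory that we quote.

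Several ideas have precedents. Lemma~\ref{lem:hardy} combines the principle that minimizers inherit symmetries, as in Lawson \cite{Lawson}, with the comparison of a minimizer to its image under a cut-off isometry, as in Savin--Valdinoci \cite{SV}. It plays the part of the weighted $L^2$ estimate in \cite{Simon94}. Improving a rotation field from scale to scale is modeled on the neck improvement theorem of Brendle--Choi \cite{BC}, and the Jacobi fields of quadratic cones were computed by Simon--Solomon \cite{SS}. The final step was suggested by the convergence theorem of Hale--Raugel \cite{HR} for gradient-like systems with a one-dimensional kernel.

\section{Main Result}

Write $X=(x,y,z)\in\bR^5\times\bR^3\times\bR$ and $r=(|x|^2+|y|^2)^{1/2}$. We call $\{r=0\}$ the axis. The cylinder is
\[
\bV=C_{2,4}\times\bR=\p E_0,\qquad E_0=\{|x|^2<2|y|^2\},
\]
and its unit normal off the axis is $\nu=(x,-2y,0)/(\sqrt2\,r)$. The link of $C_{2,4}$ is $\Gamma=\bS^4(\sqrt{2/3})\times\bS^2(\sqrt{1/3})$. The group $G=SO(5)\times SO(3)$ acts on $(x,y)$ and preserves $E_0$.

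A \emph{minimizer} is a set $E$ of least perimeter in a given open set. We write $\p E$ for the support of its perimeter measure, $\nu$ for its outer normal and $\Theta(E,P)$ for the density of $\p E$ at $P$. Integrals over hypersurfaces are taken with respect to area, and $c$ denotes universal constants. We use the following facts; for the first two, see \cite[Chapter 7]{SimonGMT} or \cite[Part III]{Maggi}.
\begin{enumerate}[(F1)]
\item The singular set of $\p E$ is discrete in $\bR^8$ and has dimension at most one in $\bR^9$. A sequence of minimizers has a subsequence converging in $L^1_{\rm loc}$ to a minimizer. The boundaries then converge as varifolds, locally in Hausdorff distance, and smoothly with multiplicity one near regular points of the limit.
\item Tangent cones of $E$ at $P\in\p E$ are minimizing cones with vertex density $\Theta(E,P)$. If $K$ is a minimizing cone and $0\ne P\in\p K$, then each tangent cone of $K$ at $P$ is the product of a minimizing cone in $P^\perp$ with the line $\bR P$. If moreover $\Theta(K,P)=\Theta(K,0)$, then $K$ itself is invariant under translation along this line.
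\item (Simon \cite[Theorem 5]{Simon83}.) If an area-minimizing hypersurface has a multiplicity one tangent cone at $0$ that is smooth away from its vertex, then this is its only tangent cone at $0$.
\end{enumerate}

A \emph{rotation field} is a Killing field of the form
\[
Y(X)=A(X-a),\qquad A=e\otimes f-f\otimes e,\qquad a\in\operatorname{span}(e,f),
\]
with $e,f\in\bR^9$ orthonormal. Its flow $R_t(X)=a+e^{tA}(X-a)$ has period $2\pi$. Euclidean motions take rotation fields to rotation fields, and so does the rescaling $Y\mapsto\theta^{-1}Y(\theta\,\cdot)$, which replaces $(A,a)$ by $(A,a/\theta)$. For a minimizer $E$ in $B_2$, we set
\[
\alpha(E,Y):=\Big(\int_{\p E\cap B_1}\la Y,\nu\rg^2\Big)^{1/2},\qquad d(E):=|(E\triangle E_0)\cap B_1|.
\]

Our first estimate shows that $\la Y,\nu\rg$ has little $L^2$ mass where $Y$ is small. It holds for every minimizer, whether or not it is close to $E_0$.

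\begin{lemma}\label{lem:hardy}
Let $E$ be a minimizer in $B_2$ and let $Y=A(X-a)$ be a rotation field with $|a|\leq\frac18$. Then
\[
\int_{\p E\cap B_{1/2}}\frac{\la Y,\nu\rg^2}{|Y|^2}\leq c\,\alpha(E,Y)^2,
\]
where the integrand is taken to be zero on $\{Y=0\}$.
\end{lemma}

\begin{proof}
We twist $E$ by a cut-off rotation and average over the angle. Put $J=\la Y,\nu\rg$, $B'=B_{5/8}(a)$ and $B=B_{7/8}(a)$, so that $B_{1/2}\subset B'\subset B\subset B_1$. Choose $\eta\in C_c^\infty(B)$, radial about $a$, with $\eta=1$ on $B'$ and $|\nabla\eta|\leq c$. Define
\[
\Phi_t(X):=R_{t\eta(X)}(X),\qquad u:=\frac1{2\pi}\int_{-\pi}^{\pi}\chi_{\Phi_t(E)}\,dt.
\]
The map $\Phi_t$ is a diffeomorphism with inverse $\Phi_{-t}$. It preserves $B$ and $B'$, and it is the identity outside $\operatorname{spt}\eta$. For $0<\lambda<1$, the set $\{u>\lambda\}$ therefore agrees with $E$ outside $\operatorname{spt}\eta$. The coarea formula and the minimality of $E$ give
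\begin{equation}\label{eq:lower}
|Du|(B)=\int_0^1\operatorname{Per}(\{u>\lambda\};B)\,d\lambda\geq\operatorname{Per}(E;B).
\end{equation}

We now bound $|Du|$ from above, first on $B\setminus B'$. We have $D\Phi_t(v)=e^{t\eta A}(v+t\la\nabla\eta,v\rg Y)$. Since $\la\nabla\eta,Y\rg=0$, it follows that $\det D\Phi_t=1$, and the Jacobian of $\Phi_t$ along $\p E$ is
\[
|(D\Phi_t)^{-T}\nu|=|\nu-tJ\nabla\eta|\leq1-tJ\la\nabla\eta,\nu\rg+\tfrac12t^2J^2|\nabla\eta|^2.
\]
Here we used $|v|\leq\frac12(1+|v|^2)$. The linear term has mean zero in $t$, so the triangle inequality yields
\begin{equation}\label{eq:outer}
|Du|(B\setminus B')\leq\operatorname{Per}(E;B\setminus B')+\frac{\pi^2}6\int_{\p E}J^2|\nabla\eta|^2.
\end{equation}

On $B'$ we have $\Phi_t=R_t$, so $u$ is invariant under the flow of $Y$ there and $\la Y,Du\rg=0$. If $\Pi(X)$ denotes the orthogonal projection onto $Y(X)^\perp$, this means that
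\[
Du=\Pi\,Du=\frac1{2\pi}\int_{-\pi}^\pi\Pi\,D\chi_{R_t(E)}\,dt\qquad\text{on }B'.
\]
Each $R_t$ is an isometry preserving $Y$ and $B'$, and $|\Pi\nu|^2=1-J^2/|Y|^2$. Hence
\begin{equation}\label{eq:inner}
|Du|(B')\leq\int_{\p E\cap B'}|\Pi\nu|\leq\operatorname{Per}(E;B')-\frac12\int_{\p E\cap B'}\frac{J^2}{|Y|^2}.
\end{equation}
Adding \eqref{eq:outer} and \eqref{eq:inner} and comparing with \eqref{eq:lower}, we obtain
\[
\int_{\p E\cap B'}\frac{J^2}{|Y|^2}\leq\frac{\pi^2}3\int_{\p E}J^2|\nabla\eta|^2\leq c\,\alpha(E,Y)^2.\qedhere
\]
\end{proof}

We turn to the linear problem. In the coordinates $X=(r\omega,z)$ with $\omega\in\Gamma$, the area element of $\bV$ is $r^6\,dr\,dz\,d\omega$ and the Jacobi operator is
\[
\Delta_7+r^{-2}(\Delta_\Gamma+6),\qquad\text{where }\ \Delta_m:=\p_r^2+\frac{m-1}r\p_r+\p_z^2.
\]
Note that $\Delta_m$ is the Laplacian of $\bR^m\times\bR$ acting on functions of $(r,z)$. The non-integrable Jacobi field $z^3r^{-2}-z$ is constant in $\omega$. The next lemma shows that once such fields are excluded, every Jacobi field comes from a Euclidean motion up to an error of order $\frac43>1$.

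\begin{lemma}\label{lem:linear}
There is a constant $c_0$ with the following property. Let $w$ be a smooth Jacobi field on $\bV\cap B_1\cap\{r>0\}$ such that $\int w^2\leq1$ and $\int_\Gamma w(r\omega,z)\,d\omega=0$ for all $(r,z)$. Then there is a Killing field $Z$ on $\bR^9$ with
\begin{equation}\label{eq:linear}
\int_{\bV\cap B_\theta}(w-\la Z,\nu\rg)^2\leq c_0\,\theta^{10+\frac23}\qquad\text{for all }\ \theta\leq\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues of $-\Delta_\Gamma$ are $\frac32k(k+3)+3l(l+1)$ for integers $k,l\geq0$, namely $0,6,12,15,\dots$. The eigenspace of $6$ consists of the functions $\la v,\nu\rg$ with $v\in\bR^8$, and that of $12$ is spanned by the products $x_iy_j$. We decompose $w=w_6+w_{12}+w_*$ accordingly, where $w_*$ collects the eigenvalues that are at least $15$. Each summand is a smooth Jacobi field with $L^2$ norm at most one.

We will use that for $m\geq5$, a function in $L^2(B_1)$, $B_1\subset\bR^m\times\bR$, that is harmonic or subharmonic on $\{r>0\}$ remains so across the axis. Indeed, cutting off a test function on $\{r<\sigma\}$ changes its Laplacian by $O(\sigma^{(m-4)/2})$ in $L^2$.

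In an orthonormal basis of eigenfunctions, each coefficient of $w_6$ is a function $h(r,z)$ with $\Delta_7h=0$ and $\int h^2r^6\leq1$. Each coefficient of $w_{12}$ has the form $rh(r,z)$ with $\Delta_9h=0$ and $\int h^2r^8\leq1$. In both cases $h$ is harmonic across the axis and rotationally symmetric about it, so interior estimates give $|h-h(0)-z\,\p_zh(0)|+|h-h(0)|^2\leq c|X|^2$ on $B_{1/2}$. Therefore
\[
\Big|w_6+w_{12}-\la v,\nu\rg-z\la v',\nu\rg-\sum_{i,j}\beta_{ij}\frac{x_iy_j}r\Big|\leq c|X|^2\qquad\text{on }\bV\cap B_{1/2},
\]
for some $v,v'\in\bR^8$ and $\beta_{ij}\in\bR$. The functions $\la v,\nu\rg$, $z\la v',\nu\rg$ and $-3x_iy_j/(\sqrt2\,r)$ are the normal components of the Killing fields $v$, $zv'-\la v',X\rg\p_z$ and $x_i\p_{y_j}-y_j\p_{x_i}$. Thus $|w_6+w_{12}-\la Z,\nu\rg|\leq c|X|^2$ for some Killing field $Z$.

It remains to bound $H(r,z):=\|w_*(r\,\cdot,z)\|_{L^2(\Gamma)}$. Wherever $H>0$, we have
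\[
H\Delta_7H\geq\int_\Gamma w_*\Delta_7w_*\geq(15-6)\,r^{-2}H^2.
\]
So $H$ is subharmonic in $B_1\subset\bR^7\times\bR$, and $H\leq c$ on $\overline{B}_{1/2}$ by the mean value inequality. The function $b=r^{4/3}+\frac14z^2$ satisfies
\[
\Delta_7b=\tfrac{76}9r^{-2/3}+\tfrac12\leq9r^{-2}b\qquad\text{for }0<r\leq1,
\]
and $b\geq\frac1{16}$ on $\p B_{1/2}$. For $\ve>0$, the function $H-16cb-\ve r^{-5}$ is negative on $\p B_{1/2}$ and near the axis. At a positive interior maximum, its Laplacian would be at least $9r^{-2}(H-16cb)>0$, which is impossible. Letting $\ve\to0$ gives $H\leq16cb\leq 16c|X|^{4/3}$ on $B_{1/2}$. Since $\bV$ has dimension $8$, integrating the two bounds proves \eqref{eq:linear}.
\end{proof}

The two lemmas combine to show that an approximate rotational symmetry improves at a smaller scale. Let $\mathcal A$ be the finite set of matrices $e\otimes f-f\otimes e$, where $e,f$ are distinct coordinate vectors, both in $\bR^5$ or both in $\bR^3$. The flows $e^{tA_0}$ with $A_0\in\mathcal A$ generate $G$.

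\begin{proposition}\label{prop:improve}
There is $\theta\in(0,\frac12)$ such that the following holds for all sufficiently small $\delta>0$. Let $A_0\in\mathcal A$, let $E$ be a minimizer in $B_2$, and let $Y=A(X-a)$ be a rotation field with
\[
d(E)\leq\delta,\qquad|A-A_0|\leq\delta,\qquad|a|\leq1,\qquad\alpha(E,Y)\leq\delta.
\]
Then there is a rotation field $Y'=A'(X-a')$ with
\[
|A'-A|\leq\delta^{-1}\alpha(E,Y),\qquad|a'|\leq1,\qquad\alpha(\theta^{-1}E,Y')\leq\tfrac12\alpha(E,Y).
\]
\end{proposition}

\begin{proof}
Fix $\theta$ with $c_0\theta^{2/3}<\frac14$. Suppose that the statement fails for a sequence $\delta_i\to0$, with counterexamples $E_i$ and $Y_i=A_i(X-a_i)$. We pass to subsequences freely, so we may assume that $A_0$ is fixed and that $a_i\to a$. Let $Y_0=A_0X$, let $R_t=e^{tA_0}$, and put $\ve_i=\alpha(E_i,Y_i)$.

We first note that $a=0$. By (F1), $\p E_i\to\bV$ in $B_1$, smoothly away from the axis. As $\ve_i\to0$, the field $A_0(X-a)$ is tangent to $\bV$, and hence so is the constant vector $A_0a\in\bR^8$. The normals of $\bV$ span $\bR^8$, so $A_0a=0$. Since $a$ lies in the plane rotated by $A_0$, we get $a=0$. Thus $Y_i\to Y_0$. For large $i$ we have $\ve_i>0$, as otherwise $Y'=A_i(X-a_i/\theta)$ would satisfy the conclusion.

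The functions $w_i=\ve_i^{-1}\la Y_i,\nu\rg$ are Jacobi fields on the regular part of $\p E_i$, with unit $L^2$ norm in $B_1$. By interior estimates, they converge smoothly on compact subsets of $B_1\cap\{r>0\}$ to a Jacobi field $w$ on $\bV$ with $\int w^2\leq1$. Since $|Y_i|\leq r+o(1)$ on $B_1$, Lemma~\ref{lem:hardy} gives
\begin{equation}\label{eq:nonconc}
\limsup_{i\to\infty}\int_{\p E_i\cap B_{1/2}\cap\{r<\sigma\}}w_i^2\leq c\sigma^2\qquad\text{for every }\sigma>0.
\end{equation}

Let a bar denote the average of a function or vector field under pullback by $R_t$, $t\in[0,2\pi]$. We claim that $\bar w=0$. Choose Euclidean motions $g_i\to\operatorname{id}$ that carry $Y_i$ to $Y_0$. If $\varphi\in C_c^\infty(B_1\cap\{r>0\})$, then $\bar\varphi\circ g_i$ is constant along the flow of $Y_i$, so $(\bar\varphi\circ g_i)Y_i$ is divergence free. The divergence theorem on $E_i$ gives $\int_{\p E_i}(\bar\varphi\circ g_i)\,w_i=0$. In the limit we obtain $\int_\bV\varphi\bar w=\int_\bV\bar\varphi w=0$, which proves the claim.

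In particular, $w$ has mean zero on each slice $r\Gamma\times\{z\}$, and Lemma~\ref{lem:linear} provides a Killing field $Z$ satisfying \eqref{eq:linear}. The map $f\mapsto f-\bar f$ is an orthogonal projection of $L^2(\bV\cap B_\theta)$ that fixes $w$ and sends $\la Z,\nu\rg$ to $\la Z-\bar Z,\nu\rg$. We may therefore assume that $\bar Z=0$. Since $\frac d{dt}R_t^*Z=[Y_0,R_t^*Z]$, an integration by parts shows that the Killing field
\[
W:=\frac1{2\pi}\int_0^{2\pi}t\,R_t^*Z\,dt\qquad\text{satisfies}\qquad[Y_0,W]=Z-\bar Z=Z.
\]
Let $\tilde Y_i$ be the pullback of $Y_i$ by the time $\ve_i$ flow of $W$. This is a rotation field, and
\begin{equation}\label{eq:correct}
\tilde Y_i=Y_i+\ve_i[W,Y_i]+O(\ve_i^2)=Y_i-\ve_iZ+o(\ve_i)
\end{equation}
in the finite-dimensional space of Killing fields.

Set $Y_i'=\theta^{-1}\tilde Y_i(\theta\,\cdot)=A_i'(X-a_i')$. By \eqref{eq:correct}, we have $a_i'\to0$ and $|A_i'-A_i|=O(\ve_i)$, which is at most $\delta_i^{-1}\ve_i$ for large $i$. Moreover, $\ve_i^{-1}\la\tilde Y_i,\nu\rg=w_i-\la Z,\nu\rg+o(1)$ uniformly on $\p E_i\cap B_1$. We use smooth convergence on $\{r\geq\sigma\}$, and \eqref{eq:nonconc} together with the convergence of area on $\{r<\sigma\}$. Letting $\sigma\to0$, we find
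\[
\frac{\alpha(\theta^{-1}E_i,Y_i')^2}{\ve_i^2}=\theta^{-10}\int_{\p E_i\cap B_\theta}\frac{\la\tilde Y_i,\nu\rg^2}{\ve_i^2}\longrightarrow\theta^{-10}\int_{\bV\cap B_\theta}(w-\la Z,\nu\rg)^2\leq c_0\theta^{2/3}<\tfrac14.
\]
So $Y_i'$ satisfies the conclusion for large $i$, a contradiction.
\end{proof}

The last ingredient concerns cones that have the full symmetry.

\begin{lemma}\label{lem:cones}
Let $K\subset\bR^9$ be a $G$-invariant minimizing cone with $\Theta(K,0)=\Theta(E_0,0)$. Then either $\p K$ is smooth away from the origin, or $\p K=\bV$.
\end{lemma}

\begin{proof}
The singular set of $\p K$ is $G$-invariant and has dimension at most one. Every orbit off the axis has dimension at least two, so the singular set lies in the axis. Suppose that it contains a point $P\neq0$. As $G$ fixes $P$, a tangent cone of $K$ at $P$ has the form $K'\times\bR$ for a $G$-invariant minimizing cone $K'\subset\bR^8$. By (F1), the link of $\p K'$ is a smooth closed minimal hypersurface of $\bS^7$.

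Apart from two orbits of dimensions $4$ and $2$, the orbits of $G$ in $\bS^7$ are the connected hypersurfaces $\bS^4(\cos t)\times\bS^2(\sin t)$ with $0<t<\frac\pi2$. Each component of the link contains one of these, and hence equals it. Minimality forces $t$ to be a critical point of $\cos^4t\sin^2t$, that is, $\tan^2t=\frac12$. So the link is $\Gamma$, and the tangent cone of $\p K$ at $P$ is $\bV$. It follows that $\Theta(K,P)=\Theta(E_0,0)=\Theta(K,0)$. By (F2), $K$ is invariant under translation along the axis, so it coincides with its tangent cone at $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
We first reduce to a boundary. Near $0$, the current $M$ is a locally finite sum of boundaries of minimizers, with no cancellation of mass \cite[\S27 and \S37]{SimonGMT}. After shrinking the neighborhood, all of these boundaries contain $0$. Along a subsequence of the scales that produce $\bV$, each of them converges to a nonempty boundary contained in $\bV$. That boundary is all of $\bV$, because $\bR^9\setminus\bV$ has only two components. By the multiplicity one assumption, there is just one summand $\p E$. Write $E_\rho=\rho^{-1}E$. Replacing $E$ by its complement if necessary, we have $E_{t_i}\to E_0$ in $L^1_{\rm loc}$ for some $t_i\to0$.

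If $d(E_\rho)\to0$ as $\rho\to0$, then every tangent cone equals $E_0$ and we are done. Otherwise, fix $\delta\in(0,1)$ for which Proposition~\ref{prop:improve} holds and $\delta<\limsup_{\rho\to0}d(E_\rho)$. Since $d(E_\rho)$ is continuous in $\rho$, for large $i$ there is $s_i\in(0,t_i)$ with
\[
d(E_{s_i})=\delta,\qquad d(E_\rho)\leq\delta\quad\text{for all }\rho\in[s_i,t_i].
\]
Along a subsequence, $E_{s_i}$ converges to a tangent cone $K$ with $d(K)=\delta$. By (F2), $\Theta(K,0)=\Theta(E,0)=\Theta(E_0,0)$.

We claim that $K$ is $G$-invariant. Fix $A_0\in\mathcal A$. The field $A_0X$ is tangent to $\bV$, so $\ve_i:=\alpha(E_{t_i},A_0X)\to0$ by varifold convergence. Take $i$ so large that $2\ve_i\leq\delta^2$, and let $N_i$ be the largest integer with $\rho_i:=\theta^{N_i}t_i\geq s_i$. Starting from $Y_{i,0}=A_0X$, we apply Proposition~\ref{prop:improve} successively to $E_{\theta^kt_i}$ for $0\leq k<N_i$. This produces rotation fields $Y_{i,k}=A_{i,k}(X-a_{i,k})$, $0\leq k\leq N_i$, with
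\[
\alpha(E_{\theta^kt_i},Y_{i,k})\leq2^{-k}\ve_i,\qquad|a_{i,k}|\leq1,\qquad|A_{i,k}-A_0|\leq\delta^{-1}\ve_i\sum_{j=0}^{k-1}2^{-j}\leq2\delta^{-1}\ve_i.
\]
These bounds also verify the hypotheses of the proposition at each step. Along a further subsequence, $Y_{i,N_i}\to A_0X+v$ for some $v\in\bR^9$. Since $K$ is a cone and $1\leq\rho_i/s_i<\theta^{-1}$, we have $E_{\rho_i}\to K$. Hence
\[
\la A_0X,\nu\rg+\la v,\nu\rg=0
\]
on the regular part of $\p K\cap B_1$. The two terms are homogeneous of degrees one and zero, so each vanishes identically. Thus $\la A_0X,D\chi_K\rg=0$, which says that $K$ is invariant under $e^{tA_0}$. As $A_0\in\mathcal A$ was arbitrary, the claim follows.

Finally, $\p K\neq\bV$, because $d(E_0)=0$ and $d(\bR^9\setminus E_0)=|B_1|>1$, whereas $0<d(K)<1$. By Lemma~\ref{lem:cones}, $\p K$ is smooth away from the origin. It has multiplicity one, so (F3) makes it the only tangent cone of $M$ at $0$. This contradicts the assumption that $\bV$ is a tangent cone.
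\end{proof}

\begin{remark}
The same proof gives the theorem of \cite{Sz} for $C_{3,3}\times\bR$. In that case $G=SO(4)\times SO(4)$, and the eigenvalues in Lemma~\ref{lem:linear} are $0,6,12,16,\dots$. On the other hand, Lemma~\ref{lem:hardy} uses the minimizing property and Lemma~\ref{lem:cones} uses that the axis is a line. We therefore do not recover the extensions in \cite{Lihn,HZ} to stationary varifolds and to $C\times\bR^k$, nor the rate of convergence in \cite{HZ}.
\end{remark}

\end{document}
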